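\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
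\DeclareMathOperator{\Hom}{Hom}

\title{Derived categories of finite quotients and their fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth projective complex variety $X$ we find a number $p_0$ with the following property. If a finite group $H$ of automorphisms of $X$ has a fixed point, and every prime dividing $|H|$ is at least $p_0$, then the derived category of the stack $[X/H]$ has a semiorthogonal decomposition into derived categories of components of $X^H$. For the subgroups $\mu_m$ of a one-parameter group, we give an explicit bound on $m$ and the exact multiplicities. In particular, if $\bG_m$ acts on $X$ with finitely many fixed points, then $[X/\mu_m]$ has a full exceptional collection for all large $m$. We do not settle whether $X$ itself has one. We also prove an analog for graded algebras, and show by examples that the bounds cannot be dropped.
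\end{abstract}

\maketitle

\tableofcontents

When a group acts on a smooth projective variety $X$, much of the topology of $X$ can be read off from the fixed locus. It is natural to ask the same of the bounded derived category $\D(X)$. The question comes up in two settings.

For an action of $\bG_m$, Bia{\l}ynicki-Birula \cite{BB73} decomposed $X$ into affine bundles over the components of the fixed locus. If there are finitely many fixed points, then $X$ is paved by affine spaces, and a conjecture of Lunts \cite[Conj.~1.2]{EL} predicts that $\D(X)$ has a full exceptional collection. This is known for toric varieties \cite{Kaw} and for flag varieties \cite{SvdK}, by methods specific to each class. The general implication from pavings to exceptional collections is open; see \cite[\S 1.2]{LZZ}.

For an action of a finite group $H$, the additive invariants of the stack $[X/H]$ decompose, after a suitable change of coefficients, into contributions from the fixed loci $X^h$ of the elements $h\in H$ \cite{TVdB}. The contribution of $h=1$ comes from all of $X$. Such decompositions do not lift to $\D([X/H])$ in general, even when $X^H$ is finite (Example~\ref{E:K3}).

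The purpose of this note is to show that both difficulties disappear when the finite group is large. Our main result, Theorem~\ref{T:large}, says that if $H$ has a fixed point and all primes dividing $|H|$ are large in terms of $X$, then the \emph{whole} of $\D([X/H])$ is assembled from the derived categories of the components of $X^H$. No hypothesis on $\D(X)$ or on the canonical class is needed. It rests on Theorem~\ref{T:circle}, which treats subgroups of $\bG_m$ with an explicit bound. As a consequence, $[X/\mu_m]$ has a full exceptional collection for all large $m$ whenever the $\bG_m$-action has finitely many fixed points (Corollary~\ref{C:exceptional}).

This falls short of the prediction for $X$ itself, which is the case $m=1$. For isolated fixed points our bound on $m$ is never smaller than $\dim X$. Section~\ref{S:examples} shows that two natural generalizations of that prediction are false for $m=1$.

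We work over $\bC$ and write $T=\bG_m$. In a semiorthogonal decomposition $\langle \cC_1,\ldots,\cC_n\rangle$ we have $\Hom(\cC_i,\cC_j)=0$ for $i>j$. All restrictions of complexes are derived.

\subsection*{The Key Lemma}

Let $\Gamma$ be a diagonalizable group that contains $T$ as a subgroup. Let it act on a smooth quasi-projective variety $Y$, preserving each connected component $Z$ of $Y^T$. The category $\D([Z/\Gamma])$ is the direct sum of its subcategories of $T$-weight $a\in\bZ$. Every character of $T$ extends to $\Gamma$, so each summand is equivalent to $\D([Z/\bar\Gamma])$, where $\bar\Gamma=\Gamma/T$. The \emph{weights along $Z$} of an object $F\in\D([Y/\Gamma])$ are the integers $a$ for which $F|_Z$ has a nonzero component of weight $a$.

The \emph{attracting set} of $Z$ is
\[
S=\{y\in Y : \lim_{t\to 0} t\cdot y \text{ exists and lies in } Z\}.
\]
Let $\eta\geq 0$ be the sum of the absolute values of the negative weights of the normal bundle of $Z$, counted with multiplicity. We will use the following theorem of Halpern-Leistner, in the case of a single stratum.

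\begin{thm}[{\cite[Thm.~2.10 and Amp.~2.11]{HL}}]\label{T:window}
Suppose that $S$ is closed in $Y$, with inclusion $j\colon S\to Y$ and limit map $\pi\colon S\to Z$. Let $\cG_a$ be the category of complexes whose weights along $Z$ lie in $[a,a+\eta)$. Let $\cE_a$ be the image under $j_*\pi^*$ of the weight $a$ part of $\D([Z/\Gamma])$.
\begin{enumerate}
\item Restriction is an equivalence $\cG_a\to\D([(Y\setminus S)/\Gamma])$.
\item The functor $j_*\pi^*$ is fully faithful on each weight. Thus $\cE_a\cong\D([Z/\bar\Gamma])$. The objects of $\cE_a$ have weights in $[a,a+\eta]$ along $Z$.
\item For every $a$ there is a semiorthogonal decomposition
\[
\D([Y/\Gamma])=\langle\ldots,\cE_{a-2},\cE_{a-1},\cG_a,\cE_a,\cE_{a+1},\ldots\rangle,
\]
in which each object has finitely many nonzero components.
\end{enumerate}
\end{thm}

We also need the vanishing that underlies this theorem, which goes back to Teleman \cite{Tel}. The functions on $S$ have nonpositive weights. Hence a perfect complex on $S$ whose weights along $Z$ are all negative has no invariant cohomology. Moreover $j^!F$ is a shift of $j^*F\otimes\det N_{S/Y}$, and $\det N_{S/Y}$ has weight $-\eta$. Adjunction therefore gives
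\begin{equation}\label{E:vanishing}
\begin{aligned}
\Hom(F,\cE_c)&=0 &&\text{if all weights of $F$ along $Z$ are $>c$},\\
\Hom(\cE_c,F)&=0 &&\text{if all weights of $F$ along $Z$ are $<c+\eta$}.
\end{aligned}
\end{equation}

Now let $Z_1,\ldots,Z_r$ be all the components of $Y^T$, with attracting sets $S_i$ and integers $\eta_i$. Assume that they are numbered so that $S_1\cup\cdots\cup S_i$ is closed for every $i$, and put $Y^\circ=Y\setminus\bigcup_i S_i$. We allow $Y^\circ$ to be empty.

\begin{lem}\label{L:key}
For each $i$, let $I_i$ be a set of $\ell_i\geq\eta_i$ consecutive integers. Let $\cW\subset\D([Y/\Gamma])$ be the full subcategory of complexes whose weights along $Z_i$ lie in $I_i$ for all $i$. Then $\cW$ has a semiorthogonal decomposition whose factors are one copy of $\D([Y^\circ/\Gamma])$ and, for each $i$, exactly $\ell_i-\eta_i$ copies of $\D([Z_i/\bar\Gamma])$.
\end{lem}

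\begin{proof}
We use induction on $r$. There is nothing to prove for $r=0$. Write $I_1=[a,b)\cap\bZ$, and apply Theorem~\ref{T:window} to the closed set $S_1$.

Let $F\in\cW$, and consider its components in the decomposition of part (3). Suppose it has a nonzero component in some $\cE_c$ with $c<a$, and take the smallest such $c$. Then $F$ has a nonzero map to that component, contrary to \eqref{E:vanishing}. Suppose it has a nonzero component in some $\cE_c$ with $c\geq b-\eta_1\geq a$, and take the largest such $c$. Then that component has a nonzero map to $F$, again contrary to \eqref{E:vanishing}. So the components of $F$ lie in $\cG_a,\cE_a,\ldots,\cE_{b-\eta_1-1}$.

For $a\leq c<b-\eta_1$, the objects of $\cE_c$ have weights in $I_1$ along $Z_1$. They are supported on $S_1$, which does not meet $Z_i$ for $i\neq 1$. Hence $\cE_c\subset\cW$. The component of $F$ in $\cG_a$ agrees with $F$ outside $S_1$, so it also lies in $\cW$. This proves
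\[
\cW=\langle\cW\cap\cG_a,\ \cE_a,\ldots,\cE_{b-\eta_1-1}\rangle .
\]
By part (1), restriction identifies $\cW\cap\cG_a$ with the category on $Y\setminus S_1$ defined by the conditions along $Z_2,\ldots,Z_r$. The inductive hypothesis applies to that category.
\end{proof}

The category $\cW$ does not change if the action of $T$ is replaced by its inverse and each $I_i$ by $-I_i$. The attracting sets, the numbers $\eta_i$ and the open set $Y^\circ$ all do change. So the lemma can describe one category in two ways.

\subsection*{Related work}

The technical input is the theory of windows, developed in general by Halpern-Leistner \cite{HL} and by Ballard, Favero and Katzarkov \cite{BFK}. Comparing the two sides of a wall by the widths of their windows is an idea from these papers, and Lemma~\ref{L:key} is a version of it for several strata at once. Producing exceptional collections by crossing into a chamber with empty quotient is the strategy of \cite{BFK}, which builds on \cite{Kaw}.

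Elagin \cite{Ela} constructs exceptional collections on quotient stacks from invariant collections on $X$. We do not assume that $X$ has a collection. Bergh, Gorchinskiy, Larsen and Lunts \cite{BGLL} compare $[X/H]$ with its extended quotient in a Grothendieck ring of categories, whereas we obtain decompositions of the category itself.

What is added here is the application of windows to $X\times\bA^1$ with a large weight on $\bA^1$, and an approximation argument that reduces arbitrary groups with large prime divisors to that case.

\section{The decomposition theorems}

\subsection{Subgroups of a one-parameter group}

Let $T$ act on a smooth projective variety $X$, not necessarily faithfully, with fixed components $Z_1,\ldots,Z_r$. Let $\eta_i^+$ be the sum of the positive weights of the normal bundle of $Z_i$. Let $\eta_i^-$ be the sum of the absolute values of its negative weights. Then
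\[
\kappa_i:=\eta_i^+-\eta_i^-
\]
is the weight of the anticanonical bundle along $Z_i$.

\begin{thm}\label{T:circle}
Let $m\geq 1$ satisfy $m+\kappa_i\geq 0$ for all $i$. Then $\D([X/\mu_m])$ has a semiorthogonal decomposition consisting of $m+\kappa_i$ copies of $\D(Z_i)$ for each $i$.

More generally, let $H\supset\mu_m$ be a finite abelian group acting on $X$. Suppose that this action extends that of $\mu_m\subset T$, commutes with $T$, and preserves each $Z_i$. Then $\D([X/H])$ has a semiorthogonal decomposition consisting of $m+\kappa_i$ copies of $\D([Z_i/\bar H])$ for each $i$, where $\bar H=H/\mu_m$.
\end{thm}

Inverting the action gives the same statements with $-\kappa_i$ in place of $\kappa_i$.

\begin{proof}
It is enough to prove the general statement. Let $\Gamma$ be the quotient of $T\times H$ by the antidiagonal copy of $\mu_m$. It contains $T$ and $H$, it acts on $X$, and $\Gamma/T=\bar H$. The character $\theta(t,h)=t^m$ of $\Gamma$ is surjective with kernel $H$. Let $\Gamma$ act on
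\[
Y=X\times\bA^1
\]
through $\theta$ on the second factor. The components of $Y^T$ are the $Z_i\times\{0\}$. Their normal weights are those of $Z_i$ in $X$ together with one additional weight $m$.

For each $i$ choose a set $I_i$ of $\ell_i=\eta_i^++m$ consecutive integers, and let $\cW$ be the resulting category. Let $S_i^+$ and $S_i^-$ be the attracting sets of $Z_i$ in $X$ for the given action and for its inverse. Because $X$ is projective, each of these two families covers $X$ and can be ordered so that its initial unions are closed \cite{BB73,BB76}.

\medskip
\noindent\textit{The inverse action:}
\medskip

The attracting sets in $Y$ are the $S_i^-\times\{0\}$, and the corresponding integers are $\eta_i=\eta_i^++m=\ell_i$. The complement of the attracting sets is $X\times\bG_m$, and
\[
[(X\times\bG_m)/\Gamma]\cong[X/\ker\theta]=[X/H].
\]
So Lemma~\ref{L:key} gives an equivalence $\cW\cong\D([X/H])$.

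\medskip
\noindent\textit{The given action:}
\medskip

The attracting sets are now the $S_i^+\times\bA^1$, and they cover $Y$. The corresponding integers are $\eta_i=\eta_i^-$, so
\[
\ell_i-\eta_i=m+\kappa_i\geq 0.
\]
Lemma~\ref{L:key} decomposes $\cW$ into $m+\kappa_i$ copies of $\D([Z_i/\bar H])$ for each $i$, with no further factor.
\end{proof}

\subsection{Groups with large prime divisors}

The statement of our main theorem does not involve a torus.

\begin{thm}\label{T:large}
Let $X$ be a smooth projective variety. There is a number $p_0$, depending only on $X$, with the following property. Let $H\subset\Aut(X)$ be a finite subgroup such that $X^H\neq\emptyset$ and every prime dividing $|H|$ is at least $p_0$. Then $\D([X/H])$ has a semiorthogonal decomposition in which every factor is equivalent to $\D(W)$ for some connected component $W$ of $X^H$, and every component occurs.
\end{thm}

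The proof uses two lemmas. The first places $H$ in a fixed torus.

\begin{lem}\label{L:torus}
There are a torus $\bT\subset\Aut(X)$ and a number $p_1$ such that every finite subgroup $H\subset\Aut(X)$ with $X^H\neq\emptyset$, whose order has no prime divisor below $p_1$, is conjugate to a subgroup of $\bT$.
\end{lem}

\begin{proof}
We enlarge $p_1$ finitely many times, each time in a way that depends only on $X$.

Let $\rho$ be the rank of the lattice $N^1(X)$ of numerical divisor classes. An automorphism of this lattice of prime order $p$ has the $p$-th cyclotomic polynomial as a factor of its characteristic polynomial, so $p\leq\rho+1$. Hence, for $p_1>\rho+1$, the group $H$ lies in the kernel $G$ of the action of $\Aut(X)$ on $N^1(X)$. This kernel fixes an ample class, so it is an algebraic group with finitely many components \cite{Lie}. For $p_1>|G/G^\circ|$ we get $H\subset G^\circ$.

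The group $G^\circ$ acts on $\Alb(X)$ by translations. By the theorem of Nishi and Matsumura \cite{Mat}, the kernel $K$ of the resulting homomorphism $G^\circ\to\Alb(X)$ is a linear algebraic group. Since $H$ fixes a point of $X$, it lies in $K$. For $p_1>|K/K^\circ|$ it lies in $K^\circ$.

Fix a Levi subgroup $L\subset K^\circ$ and a maximal torus $\bT\subset L$. Finite groups are reductive in characteristic zero, so after conjugation $H\subset L$. By Jordan's theorem, $H$ has an abelian subgroup whose index is bounded in terms of $L$. That index divides $|H|$, so $H$ is abelian once $p_1$ exceeds the bound. A finite abelian subgroup of a connected reductive group normalizes a maximal torus \cite[II.5.16]{SS}. After another conjugation, $H$ therefore normalizes $\bT$. If $p_1$ exceeds the order of the Weyl group, then $H\subset\bT$.
\end{proof}

The second lemma says that a subgroup of large prime order lies on a one-parameter subgroup whose weights are smaller than that order.

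\begin{lem}\label{L:approximation}
Let a torus $\bT$ act on a smooth projective variety $Z$. There is a number $p_2$ such that, for every $g\in\bT$ of prime order $p\geq p_2$, there is a homomorphism $\lambda\colon T\to\bT$ with the following properties:
\begin{enumerate}
\item $\lambda$ maps $\mu_p$ isomorphically onto $\langle g\rangle$;
\item $Z^{\lambda}=Z^g$;
\item along each component of $Z^\lambda$, the weight $\kappa$ of the anticanonical bundle satisfies $|\kappa|<p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bT=\bG_m^d$, and identify its characters with $\bZ^d$. For $x\in Z^{\bT}$, consider the sum of the $\ell^1$-norms of the weights of $\bT$ on $T_xZ$. This sum is locally constant in $x$, so it is bounded by an integer $C\geq 1$. Take $p_2=C^d+1$.

Write $g=(\zeta^{a_1},\ldots,\zeta^{a_d})$, where $\zeta=e^{2\pi i/p}$, and put $a=(a_1,\ldots,a_d)$. Divide $(\bR/\bZ)^d$ into $C^d$ half-open cubes of side $1/C$. Two of the $p$ points $ja/p$, for $0\leq j<p$, lie in the same cube. Subtracting them gives an integer $j$ prime to $p$ and a vector $b\in\bZ^d$ with
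\[
b\equiv ja \pmod p,\qquad |b_l|<p/C\quad\text{for all } l.
\]
Define $\lambda(t)=(t^{b_1},\ldots,t^{b_d})$. Then $\lambda(\zeta)=g^j$, which proves (1). At each $x\in Z^{\bT}$, the sum of the absolute values of the $\lambda$-weights on $T_xZ$ is less than $p$.

Let $W$ be a component of $Z^g$. It is smooth, projective and $\bT$-stable, so it contains a point $x\in Z^\bT$. The space $T_xW$ is the sum of the $\lambda$-weight spaces of $T_xZ$ whose weights are divisible by $p$. By the bound just obtained, these weights are zero. So $\lambda$ acts trivially on $T_xW$, and hence on $W$. Since $Z^\lambda\subset Z^g$ by (1), this proves (2). Finally, $\kappa$ can be computed at $x$, where it is the sum of the $\lambda$-weights. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Choose $\bT$ and $p_1$ as in Lemma~\ref{L:torus}. Let $\cZ$ be the set of connected components of fixed loci of subtori of $\bT$, including the trivial subtorus. Only finitely many subgroups of $\bT$ occur as stabilizers of points of $X$, so $\cZ$ is finite. For $Z\in\cZ$, let $\bT_Z$ be the quotient torus of $\bT$ that acts faithfully on $Z$. Choose $p_0\geq p_1$ so large that the conclusion of Lemma~\ref{L:approximation} holds for each pair $(Z,\bT_Z)$ and every prime $p\geq p_0$.

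By Lemma~\ref{L:torus}, the theorem is the case $Z=X$ of the following claim.

\medskip
\noindent\textit{Claim: Let $Z\in\cZ$. Let $H$ be a finite abelian group whose order has no prime divisor below $p_0$, acting on $Z$ through a homomorphism $H\to\bT_Z$. Then $\D([Z/H])$ decomposes into derived categories of components of $Z^H$, and every component occurs.}
\medskip

We use induction on $|H|$. The claim is trivial for $H=1$.

Suppose first that $H\to\bT_Z$ has a nontrivial kernel $H_0$. Then $\D([Z/H])$ is the direct sum of its isotypic parts for the characters of $H_0$. Each character extends to $H$, and tensoring with an extension identifies the corresponding part with $\D([Z/(H/H_0)])$. The claim follows by induction.

Suppose now that $1\neq H\subset\bT_Z$. Choose $g\in H$ of prime order $p$, and choose $\lambda\colon T\to\bT_Z$ as in Lemma~\ref{L:approximation}. Use $\lambda$ to identify $\mu_p$ with $\langle g\rangle\subset H$. The group $H$ commutes with $\lambda$. It preserves each component $Z'$ of $Z^\lambda=Z^g$, because it acts through the connected group $\bT_Z$. By Lemma~\ref{L:approximation}(3), we have $p+\kappa>0$ along each $Z'$. Theorem~\ref{T:circle} with $m=p$ therefore decomposes $\D([Z/H])$ into copies of the categories
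\[
\D\big([Z'/(H/\langle g\rangle)]\big),
\]
and every $Z'$ occurs.

Each $Z'$ belongs to $\cZ$. Indeed, if $Z$ is a component of the fixed locus of a subtorus $\bT'$, then $Z'$ is a component of the fixed locus of the subtorus generated by $\bT'$ and a lift to $\bT$ of a positive multiple of $\lambda$. The group $H/\langle g\rangle$ acts on $Z'$ through $\bT_{Z'}$, so the inductive hypothesis applies to it. Since $Z^H$ is the disjoint union of the fixed loci of $H/\langle g\rangle$ on the $Z'$, refining the decomposition proves the claim.
\end{proof}

\section{Applications}

\subsection{Full exceptional collections}

\begin{cor}\label{C:exceptional}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item Suppose that $\bG_m$ acts on $X$ with $r<\infty$ fixed points. Then $\D([X/\mu_m])$ has a full exceptional collection of length $mr$ for every positive integer
\[
m\geq\min\big\{\max_i\kappa_i,\ \max_i(-\kappa_i)\big\}.
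\]
\item Let $H$ be as in Theorem~\ref{T:large}. If every component of $X^H$ has a full exceptional collection, for instance if $X^H$ is finite, then so does $[X/H]$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (2) is immediate from Theorem~\ref{T:large}. For (1), Theorem~\ref{T:circle} or its inverted form gives a full exceptional collection of length $\sum_i(m+\kappa_i)$ or $\sum_i(m-\kappa_i)$. For large $m$ both collections exist, and both lengths equal the rank of the Grothendieck group. Hence $\sum_i\kappa_i=0$, and the length is $mr$.
\end{proof}

Part (1) applies to any variety on which a torus acts with finitely many fixed points, after choosing a general one-parameter subgroup. For example, it applies to every smooth projective spherical variety.

\subsection{Graded algebras}

The phenomenon of Corollary~\ref{C:exceptional}(1) has a counterpart in representation theory, with an elementary proof. Let $A=A_0\oplus\cdots\oplus A_s$ be a finite-dimensional graded algebra of finite global dimension, with $A_0=\bC^n$ and $s\geq 1$. Let $c$ be the largest degree of a generator in the minimal graded projective resolution of $A_0$. The grading is an action of $\bG_m$, and $\mu_m$-equivariant modules are $\bZ/m$-graded modules.

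\begin{prop}\label{P:algebras}
If $m\geq s+c$, then the bounded derived category of finite-dimensional $\bZ/m$-graded $A$-modules has a full exceptional collection.
\end{prop}

\begin{proof}
For $1\leq v\leq n$, let $P_v(d)$ be the indecomposable projective module generated in degree $d$ at the vertex $v$, and let $S_v(d)$ be its simple quotient. Note that $c\geq 1$, so $m>s$ and $m>c$.

Consider the $S_v(d)$ with $0\leq d<s$. If $\Ext^j(S_v(d),S_w(d'))\neq 0$, then $d'-d\equiv e\pmod m$, where $e\in[0,c]$ is the degree of a generator of the $j$-th term of the minimal resolution. Moreover $e=0$ only for $j=0$. If $d'<d$, the least nonnegative residue of $d'-d$ is at least $m-s+1>c$, so all these groups vanish. If $d'=d$, only $e=0$ is possible. Thus these simple modules, ordered by increasing $d$, form an exceptional collection.

Consider next the $P_v(d)$ with $s\leq d<m$. A nonzero map $P_v(d)\to P_w(d')$ requires $d-d'\equiv e\pmod m$ for some $e\in[0,s]$. If $d<d'$, the least nonnegative residue of $d-d'$ is at least $s+1$, so there is no such map. If $d=d'$, only $e=0$ is possible. Thus these projective modules, ordered by decreasing $d$, form an exceptional collection.

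The right orthogonal of the second collection consists of the complexes whose cohomology modules are concentrated in the internal degrees $0,\ldots,s-1$. This is the category generated by the first collection. So the simple modules followed by the projective modules form a full exceptional collection.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Varieties}

\begin{ex}
Let $X=\bP(\cO\oplus L)$ over a smooth projective variety $B$, with $T$ scaling the line bundle $L$. The fixed locus consists of two copies of $B$, with $\kappa=\pm 1$. Theorem~\ref{T:circle} gives $(m+1)+(m-1)=2m$ copies of $\D(B)$ for every $m\geq 1$. For $m=1$, both copies come from the same fixed component.
\end{ex}

\begin{ex}\label{E:P4}
The bound in Theorem~\ref{T:circle} cannot be dropped. Let $T$ act on $\bP^4$ with weights $(0,0,1,1,1)$. The fixed components are $\bP^1$, with $\kappa=3$, and $\bP^2$, with $\kappa=-2$. The theorem applies for $m\geq 2$. For $m=2$ it decomposes $\D([\bP^4/\mu_2])$ into five copies of $\D(\bP^1)$.

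For $m=1$, neither $\D(\bP^1)$ nor $\D(\bP^2)$ is a semiorthogonal factor of $\D(\bP^4)$. To see this, write $K_0(\bP^4)=\bZ[h]/(h^5)$ with $[\cO(-1)]=1-h$. The canonical bundle has class $(1-h)^5\equiv 1\pmod 5$. By Serre duality, the Euler form is therefore symmetric modulo $5$. So $\chi(E,F)\equiv 0\pmod 5$ for every exceptional pair $(E,F)$ on $\bP^4$. But $\chi(\cO,\cO(1))$ equals $2$ on $\bP^1$ and $3$ on $\bP^2$.
\end{ex}

\begin{ex}\label{E:K3}
The bound in Theorem~\ref{T:large} cannot be dropped either. A symplectic involution $g$ of a projective K3 surface $X$ has eight fixed points. The Serre functor of $\D([X/\langle g\rangle])$ is the shift $[2]$. Hence every nonzero object has a nonzero self-extension of degree $2$, and there are no exceptional objects.
\end{ex}

\subsection{An algebra with no exceptional object}

Let $A$ be the algebra with two vertices, arrows $x,z\colon 1\to 2$ and $y\colon 2\to 1$, and relations $yx=zy=0$, where paths are written from left to right. It belongs to the family studied by Happel \cite{Hap}. Grade it by path length. A basis is
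\[
e_1,\ e_2,\ x,\ y,\ z,\ xy,\ yz,\ xyz.
\]
For right modules we have $\operatorname{rad}P_1\cong P_2\oplus S_2$, and there is an exact sequence
\[
0\to P_2\to P_1\to P_2\to S_2\to 0
\]
whose maps between projectives are given by arrows. So $A$ has global dimension $3$, and $s=c=3$. Proposition~\ref{P:algebras} gives a full exceptional collection for every $m\geq 6$.

On the other hand, the matrix of the numbers $\dim e_iAe_j$ is $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$. An object $E$ of class $u[P_1]+v[P_2]$ therefore has
\[
\chi(E,E)=2(u+v)^2\neq 1.
\]
So the derived category of ungraded $A$-modules contains no exceptional object.

Together with Example~\ref{E:P4}, this limits what a proof of Lunts's prediction for isolated fixed points could look like. It cannot work uniformly for fixed components of all dimensions with their derived categories as factors, and it cannot follow from a positive grading and homological smoothness alone.

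\end{document}
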